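\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbf S}\newcommand{\QQ}{\mathbb Q}\newcommand{\sdot}{S_\bullet}
\newcommand{\Den}{\mathrm{Den}}\newcommand{\op}{\mathrm{op}}\newcommand{\cont}{\mathrm{cont}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Calk}{Calk}\DeclareMathOperator{\Null}{Null}\DeclareMathOperator{\Eph}{Eph}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\sky}{sky}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\const}{const}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Ar}{Ar}
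\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\begin{document}

\title{A Waldhausen construction for dualizable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain Efimov's continuous $K$-theory of a dualizable stable $\infty$-category from a Waldhausen construction in which finite linear orders are replaced by dense ones, and compact objects by compact morphisms. With $n$ parameters, the result is the $n$-th space of the nonconnective $K$-theory spectrum. We also realize continuous $K$-theory by a $2$-Segal space, and we present its homotopy groups in degrees $\leq 0$ by generators and relations.
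\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The $\sdot$-construction of Waldhausen \cite{Wal} builds a delooping of $K$-theory from spaces of filtered objects. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer extended it to augmented stable double Segal spaces and showed that its outputs are then exactly the $2$-Segal spaces \cite{BOORS1}. In \cite{BOORS2} they proved that the constructions for exact categories, for stable and proto-exact $\infty$-categories, and for exact functors are special cases of theirs.

An important input for $K$-theory is missing from this list. Efimov \cite{Ef1} assigns a \emph{continuous $K$-theory} spectrum $K^{\cont}(\cC)$ to every dualizable presentable stable $\infty$-category $\cC$. This theory extends the nonconnective $K$-theory of small stable $\infty$-categories, and it applies to sheaves, almost modules, and nuclear modules. Its definition is indirect: one desuspends the $K$-theory of an auxiliary quotient, the Calkin category. Both evident ways of applying the $\sdot$-construction to $\cC$ itself fail. The $\omega_1$-compact objects give a contractible space, and the compact objects can all be zero when $K^{\cont}(\cC)$ is not, as happens for sheaves on the real line.

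We show that Waldhausen's formula does compute continuous $K$-theory, after two substitutions. A \emph{Waldhausen diagram} on a linear order $L$ consists of objects $F(s,t)$ for $s\le t$ with coherent cofiber sequences $F(s,t)\to F(s,u)\to F(t,u)$. The classical construction is the colimit, over finite nonempty linear orders and strictly increasing maps, of the spaces of Waldhausen diagrams of compact objects. We replace the finite orders by the category $\Den$ of countable dense linear orders with a least and no greatest element, again with strictly increasing maps. We replace compactness of objects by the following condition: a diagram $F$ in $\cC^{\omega_1}$ is \emph{tame} if
\[ F(s,t)\longrightarrow F(s',t') \quad\text{is a compact morphism whenever } s<s' \text{ and } t<t'. \]
The definition also makes sense for $n$-fold Waldhausen diagrams on $L_1,\dots,L_n$, with the inequalities imposed in every coordinate. Let $\cD_{L_1,\dots,L_n}(\cC)$ be the category of such tame diagrams.

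\begin{thmA}
For every dualizable category $\cC$ and every $n\geq 1$ there is an equivalence
\[ \colim_{(L_1,\dots,L_n)\in(\Den^{\op})^n}\cD_{L_1,\dots,L_n}(\cC)^{\simeq}\ \simeq\ \Omega^\infty\Sigma^nK^{\cont}(\cC), \]
natural with respect to strongly continuous functors.
\end{thmA}

No quotient category or group completion enters the left-hand side. Every object of $\Den$ is isomorphic to $M=\QQ_{\geq0}$, so it is simply the homotopy orbit space of the space of tame diagrams under a discrete monoid. In particular, $K^{\cont}_{-n}(\cC)$ is the set of $n$-parameter tame diagrams modulo restriction. When $\cC$ is compactly generated, the theorem recovers the negative $K$-groups of $\cC^\omega$, which the classical iterated $\sdot$-construction does not see.

We next place continuous $K$-theory in the framework of \cite{BOORS2}. Let $\cT(\cC)$ be the category of functors $G\colon M\to\cC^{\omega_1}$ such that $G(s)\to G(t)$ is compact for $s<t$. Taking the quotients $G(t)/G(s)$ gives an exact functor $\cT(\cC)\to\cD_M(\cC)$. Let $\sdot^c(\cC)$ be its relative $\sdot$-construction.

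\begin{thmB}
The simplicial space $\sdot^c(\cC)$ is $2$-Segal, hence is the generalized $\sdot$-construction of an augmented stable double Segal space. There is a natural equivalence
\[ |\sdot^c(\cC)|\simeq\Omega^\infty\Sigma K^{\cont}(\cC). \]
The simplices whose vertices are all zero form the classical construction $\sdot(\cC^\omega)$, and their inclusion induces the canonical map from $K(\cC^\omega)$ to $K^{\cont}(\cC)$.
\end{thmB}

Thus it is the nontrivial augmentation, the space of tame diagrams, that carries the information invisible to compact objects. Finally, let $\cP(\cC)=\cT(\cC)\times_{\cD_M(\cC)}\cT(\cC)$ be the category of pairs of objects of $\cT(\cC)$ with an equivalence between their diagrams of quotients. Write $\cD^n(\cC)=\cD_{M,\dots,M}(\cC)$, with $n$ copies of $M$.

\begin{thmC}
For every localizing invariant $E$ and every $n\geq1$ there are natural equivalences $E^{\cont}(\cC)\simeq E(\cP(\cC))\simeq\Omega^nE(\cD^n(\cC))$. In particular, $K_0^{\cont}(\cC)$ is the Grothendieck group of $\cP(\cC)$, and $K_{-n}^{\cont}(\cC)$ is the Grothendieck group of $\cD^n(\cC)$.
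\end{thmC}

To our knowledge, no $\sdot$-construction for continuous $K$-theory was known. The closest earlier work is Efimov's computation of the $K$-theory of dualizable internal Homs \cite{Ef2,Ef3}. It yields categorical deloopings, such as completed cosheaves on $\mathbb R^n$, and Theorem C is a relative of these and of the delooping of Pedersen and Weibel \cite{PW}. Our categories are small and explicit, and we use no theorem on the $K$-theory of limits or products. Theorem A is of a different kind, since $K$-theory is not applied to the categories of tame diagrams. It is analogous to the spectral picture of operator $K$-theory \cite{Tro}, as $\cP(\cC)$ is to Cuntz's quasihomomorphisms \cite{Cun}.

Several tools come from elsewhere. Rationally indexed chains of compact morphisms are standard in the theory of dualizable categories \cite{Ef1,KNP,Ram}, and the factorization property behind them goes back to Krause \cite{Kra}. The words \emph{tame} and \emph{ephemeral} are borrowed from persistence theory \cite{CCS}; see \cite{KZ} for its relation to dualizable categories. Section~\ref{sec:rel} adapts arguments of Gillet and Grayson \cite{GG,Gra}.

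After recalling background in Section~\ref{sec:back}, we study the relative $\sdot$-construction in Section~\ref{sec:rel}. We prove Theorem A with one parameter in Section~\ref{sec:dense}, and Theorem B and the one-parameter case of Theorem C in Section~\ref{sec:dual}. Section~\ref{sec:iter} treats several parameters. Some lemmas on homological epimorphisms are proved in the appendix.

\section{Waldhausen diagrams and dualizable categories}\label{sec:back}

By a category we mean an $\infty$-category. The letters $\cA,\cB$ denote small idempotent complete stable categories, $\cA^\simeq$ is the core of $\cA$, and $\hom$ is the mapping spectrum. For a thick subcategory $\cA'\subset\cA$, we write $\cA/\cA'$ for the idempotent completion of the Verdier quotient. A morphism becomes null in $\cA/\cA'$ exactly when it factors through $\cA'$. An object of $\Ind\cA$ lies in $\Ind\cA'$ exactly when every map to it from an object of $\cA$ factors through $\cA'$.

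A \emph{localizing invariant} $E$ is a functor to a stable category that sends the sequences $\cA'\to\cA\to\cA/\cA'$ to fiber sequences. It is additive on cofiber sequences of exact functors, and so it vanishes on categories with countable coproducts. The main example is nonconnective $K$-theory \cite{BGT}.

\begin{defn}
For a linear order $L$, let $\Ar(L)$ be the poset of pairs $s\le t$. A \emph{Waldhausen diagram} on $L$ is a functor $F\colon\Ar(L)\to\cA$ such that $F(t,t)\simeq0$ and $F(s,t)\to F(s,u)\to F(t,u)$ is a cofiber sequence for all $s\leq t\leq u$. These form a stable category $\bS_L(\cA)$ with core $S_L(\cA)$. We define
\[ \delta\colon\Fun(L,\cA)\to\bS_L(\cA),\qquad \delta G(s,t)=G(t)/G(s). \]
\end{defn}

The orders $[n]$ give the usual $\sdot(\cA)$. Its realization is connected, and $\Omega|\sdot\cA|\simeq\Omega^\infty K(\cA)$.

If $L$ has a least element $0$, then $\iota F=F(0,-)$ identifies $\bS_L(\cA)$ with the category of functors $G$ such that $G(0)\simeq0$. Under this identification $\delta G=G/G(0)$, so $\iota$ is a fully faithful right adjoint of $\delta$. We obtain a short exact sequence
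\begin{equation}\label{eq:const}
\cA\xrightarrow{\ \const\ }\Fun(L,\cA)\xrightarrow{\ \delta\ }\bS_L(\cA).
\end{equation}

\begin{rmk}\label{rmk:extra}
Let $X$ be a presheaf of spaces on linear orders, and let $\star$ denote the ordinal sum. If $L$ has a least element, then $|X([\bullet]\star L)|\to X(L)$ is an equivalence, because collapsing onto that element gives extra degeneracies. Dually, $|X(L\star[\bullet])|\simeq X(L)$ if $L$ has a greatest element.
\end{rmk}

An exact functor $\pi\colon\cA\to\cB$ is a \emph{homological epimorphism} if the right adjoint $\pi^R$ of $\pi\colon\Ind\cA\to\Ind\cB$ is fully faithful. In that case the image of $\cA$ generates $\cB$ as a thick subcategory. We write $\ker\pi\subset\Ind\cA$ for the kernel, and $\cI(\pi)$ for the ideal of morphisms of $\cA$ that $\pi$ makes null. We call $\pi$ \emph{flasque} if $\cA$ has countable coproducts.

A presentable stable category $\cC$ is \emph{dualizable} if it is a retract, by colimit-preserving functors, of a compactly generated one. A functor is \emph{strongly continuous} if it has a colimit-preserving right adjoint. A morphism $x\to y$ is \emph{compact} if, for every map from $y$ to a filtered colimit, the composite from $x$ factors through a term of the diagram. We use the following results.

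\begin{thm}[Efimov \cite{Ef1}]\label{thm:efimov}
\leavevmode
\begin{enumerate}
\item For every dualizable category $\cC$ there is a homological epimorphism $\pi_\cC\colon\cC^{\omega_1}\to\Calk(\cC)$ with kernel $\cC$, natural in strongly continuous functors, such that $\cI(\pi_\cC)$ is the ideal of compact morphisms.
\item Every localizing invariant $E$ extends uniquely to a localizing invariant $E^{\cont}$ of dualizable categories. For every homological epimorphism $\pi\colon\cA\to\cB$ we have $E^{\cont}(\ker\pi)\simeq\fib(E(\cA)\to E(\cB))$.
\end{enumerate}
\end{thm}

Since $\pi_\cC$ is flasque, $E(\Calk(\cC))\simeq\Sigma E^{\cont}(\cC)$. We work with arbitrary homological epimorphisms, as the induction in Section~\ref{sec:iter} requires.

\begin{defn}\label{def:E}
Let $\pi\colon\cA\to\cB$ be exact and let $B\in\cB$. We write $\cE_B$ for the category of pairs $(A,u\colon\pi A\to B)$, and define $\gamma\colon\cE_B\to\cB$ by $\gamma(A,u)=\fib(u)$. A morphism of $\cE_B$ is \emph{small} if $\gamma$ makes it null. A \emph{chain} is a functor $x$ from a linear order to $\cE_B$ such that $x(s)\to x(t)$ is small for all $s<t$.
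\end{defn}

The category $\cE_B$ has finite colimits, so it is filtered. For $B=0$ it is $\cA$, and the small morphisms are those in $\cI(\pi)$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:chains}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $\pi$ is a homological epimorphism if and only if every object of every $\cE_B$ is the source of a small morphism.
\item[(b)] In that case, every small morphism has the form $x(0)\to x(1)$ for a chain $x\colon\QQ\cap[0,1]\to\cE_B$.
\end{enumerate}
\end{lem}

\section{The relative $\sdot$-construction}\label{sec:rel}

\begin{defn}
For an exact functor $f\colon\cA\to\cB$ and a linear order $L$, let
\[ R_L(f)=S_L(\cA)\times_{S_L(\cB)}\Map(L,\cB) \]
be the space of pairs $(F,\gamma)$ with an equivalence $fF\simeq\delta\gamma$. The simplicial space $R_\bullet(f)$ is the \emph{relative $\sdot$-construction} of $f$.
\end{defn}

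Since $\Map([n],\cB)\simeq S_{[0]\star[n]}(\cB)$, this is the construction of \cite[\S5]{BOORS2}. It is a pullback of the $2$-Segal spaces $\sdot\cA$ and $\sdot\cB$ \cite[Theorem 7.3.3]{DK} and a Segal space, so it is $2$-Segal.

The following is the stable version of Grayson's theorem on dominant functors \cite{Gra}. For related results on Verdier quotients, see \cite{HLS}.

\begin{thm}\label{thm:fiber}
If the image of $f$ generates $\cB$ as a thick subcategory, then there is a natural equivalence $|R_\bullet(f)|\simeq\fib(|\sdot\cA|\to|\sdot\cB|)$.
\end{thm}

Fix such an $f$ and omit it from the notation. For $B\in\cB$, let $R^B_n$ be the space of triples $(F,\gamma,\beta)$ with $(F,\gamma)\in R_n$ and $\beta\colon\const B\to\gamma$. Define $p,q\colon R^B_\bullet\to R_\bullet$ by $p(F,\gamma,\beta)=(F,\gamma)$ and $q(F,\gamma,\beta)=(F,\gamma/B)$.

\begin{lem}\label{lem:shear}
Both $p$ and $q$ induce equivalences on realizations.
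\end{lem}

\begin{proof}
Direct sum, with the maps $\beta$ combined through the diagonal of $B$, makes $|R^B_\bullet|$ a commutative monoid. We claim that it is grouplike. The objects of $\cB$ having a finite filtration with quotients in the image of $f$ form a stable subcategory $\cB_0$, and every object of $\cB$ is a retract of one in $\cB_0$. Given a vertex $(X,\beta)$, choose $X'$ with $X\oplus X'\in\cB_0$. Then $X\oplus X'\to0$ is a composite of maps whose cofibers lie in the image of $f$. These form an edge path from $(X,\beta)+(X',0)$ to the unit, which proves the claim. Taking $B=0$ shows that $|R_\bullet|$ is grouplike too.

Let $\sigma$ be the section of $p$ given by $\beta=0$. The shear automorphism $(x,y)\mapsto(x,y-x)$ of $(F,\gamma)\oplus(F,\gamma)$ is natural in $[n]$ and carries $(\beta,\beta)$ to $(\beta,0)$. Hence $\id+\id\simeq\id+\sigma p$, and cancellation gives $\sigma p\simeq\id$ on $|R^B_\bullet|$. So $p$ and $\sigma$ are inverse equivalences. Finally, $q\sigma$ is translation by the vertex $\Sigma B$, which is an equivalence.
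\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Consider the bisimplicial space
\[ Z_{k,n}=S_{[k]\star[n]}(\cB)\times_{S_n(\cB)}S_n(\cA). \]
By Remark~\ref{rmk:extra}, realizing in $k$ identifies $|Z|\to|S_{[\bullet]\star[\bullet]}\cB|$ with $|\sdot f|$. By the same remark, restriction to $[k]$ is an equivalence $|S_{[\bullet]\star[\bullet]}\cB|\to|\sdot\cB|$. We have $Z_{0,\bullet}=R_\bullet$, and $S_0\cB$ is a point. By descent \cite[Theorem 6.1.3.9]{Lur}, it suffices to show that the maps $|Z_{k,\bullet}|\to S_k\cB$ form a cartesian transformation.

Let $y=(0=B_0\to\dots\to B_k)$ be a point of $S_k\cB$. The fiber over $y$ is $|R^{B_k}_\bullet|$, and it is enough to check that each vertex $i\in[k]$ induces an equivalence from this fiber to $|R_\bullet|$. The vertices $0$ and $k$ induce $p$ and $q$, so Lemma~\ref{lem:shear} applies. For $0<i<k$, restriction to $\{i,k\}$ commutes with the maps induced by the vertex $k$, so it is an equivalence on fibers. As $i$ is the first vertex of $\{i,k\}$, the claim follows.
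\end{proof}

\section{The $\sdot$-construction over dense orders}\label{sec:dense}

In this section and the next, $\pi\colon\cA\to\cB$ is a homological epimorphism and $L$ is an object of $\Den$, with least element $0$.

\subsection{Tame diagrams}

\begin{defn}
A functor $\gamma$ from $L$ to a stable category is \emph{null} if $\gamma(s)\to\gamma(t)$ is null for all $s<t$. A Waldhausen diagram $F$ is \emph{ephemeral} if $F(s,t)\to F(s',t')$ is null whenever $s<s'$ and $t<t'$. We write $\Null_L(\cB)\subset\Fun(L,\cB)$ and $\Eph_L(\cB)\subset\bS_L(\cB)$ for the corresponding full subcategories.

A diagram $F\in\bS_L(\cA)$ is \emph{tame} if $\pi F$ is ephemeral. A functor $G\colon M\to\cA$ is a \emph{tame system} if $\pi G$ is null. These form full subcategories $\cD_L(\pi)\subset\bS_L(\cA)$ and $\cT(\pi)\subset\Fun(M,\cA)$.
\end{defn}

For $\pi=\pi_\cC$ these are the categories $\cD_L(\cC)$ and $\cT(\cC)$ of the introduction, which do not refer to $\Calk(\cC)$.

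For $G\colon L\to\Ind\cB$, put $G^-(t)=\colim_{s<t}G(s)$. For $F\in\bS_L(\cB)$, define $F^\flat\colon L\to\Ind\cB$ by
\[ F^\flat(t)=\fib\bigl(F(0,t)\to\colim_uF(0,u)\bigr)\simeq\Sigma^{-1}\colim_{u\geq t}F(t,u). \]
Since $F^\flat$ differs from $\iota F$ by a constant, $\delta F^\flat\simeq F$ naturally in $F$.

\begin{lem}\label{lem:germs}
\leavevmode
\begin{enumerate}
\item[(a)] Evaluation is an equivalence $\ev\colon\Null_L(\Ind\cB)\to\prod_L\Ind\cB$, and likewise for $\cB$. We denote its inverse by $\sky$. For every $G$, the diagram $G/G^-$ is null.
\item[(b)] The functor $\delta$ restricts to an equivalence $\Null_L(\cB)\to\Eph_L(\cB)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\sky_tX$ be the diagram with value $X$ at $t$ and zero elsewhere. It is the fiber of the map between the right Kan extensions of the constant diagram $X$ from $L_{\leq t}$ and from $L_{<t}$. Therefore
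\[ \hom(G,\sky_tX)\simeq\hom(G(t)/G^-(t),X). \]
If $G$ is null then $G^-\simeq0$, because $L_{<t}$ has no greatest element. For a family $X=(X_t)$, put $\sky X=\prod_t\sky_tX_t$. For null $G$ we get $\hom(G,\sky X)\simeq\prod_t\hom(G(t),X_t)$. Taking $X=\ev G$ gives $G\simeq\sky\ev G$, so $\ev$ and $\sky$ are inverse. The last assertion holds because, for $s<t$, the map $G(s)/G^-(s)\to G(t)/G^-(t)$ factors through $G^-(t)/G^-(t)$.

(b) Let $\gamma$ be null, and let $s<s'$ and $t<t'$. Choose $s''\leq t''$ with $s<s''<s'$ and $t<t''<t'$. The map $\delta\gamma(s,t)\to\delta\gamma(s'',t'')$ lifts to $\gamma(t'')$, since its composite to $\Sigma\gamma(s'')$ is null. It therefore becomes null in $\delta\gamma(s',t')$, and $\delta\gamma$ is ephemeral.

As $L$ has no greatest element, $\colim\gamma\simeq0$ in $\Ind\cB$. So $\hom(\gamma,\const X)\simeq0$ for all $X$, and
\[ \hom(\delta\gamma,\delta\gamma')\simeq\hom(\gamma,\gamma'/\gamma'(0))\simeq\hom(\gamma,\gamma'). \]
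Thus $\delta$ is fully faithful on null diagrams.

Now let $F$ be ephemeral. For $s<t$ the map $F^\flat(s)\to F^\flat(t)$ is phantom, since it vanishes on each $\Sigma^{-1}F(s,u)$. By density it is a composite of two such maps, so it is null by Lemma~\ref{lem:ghost}(a). Hence $F^\flat$ is null, and $F(0,t)\simeq F^\flat(t)\oplus\Sigma F^\flat(0)$ for $t>0$. Since $\cB$ is idempotent complete, $F^\flat$ takes values in $\cB$.
\end{proof}

It follows that all four categories in the definition are thick subcategories, and that $\delta$ restricts to a functor $\cT(\pi)\to\cD_M(\pi)$. It also follows that, naturally in $L\in\Den$,
\begin{equation}\label{eq:Rnull}
\cD_L(\pi)^\simeq\ \simeq\ R_L^{\mathrm{null}}:=\{(F,\gamma)\in R_L(\pi)\mid\gamma\text{ is null}\}.
\end{equation}

\begin{ex}
Let $\cC$ be the category of sheaves of spectra on $\mathbb R$, which has no nonzero compact objects. Let $G(t)$ be the constant sheaf on the open interval $(-1-t,t)$, extended by zero. Relatively compact inclusions of open sets induce compact morphisms, so $G$ is a tame system. The constant sheaves on the intervals $[s,t)$ form a direct summand of $\delta G$, and hence a tame diagram.
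\end{ex}

\subsection{Comparing $\sdot$-constructions over dense and finite orders}

\begin{thm}\label{thm:dense}
There is an equivalence $\colim_{L\in\Den^{\op}}\cD_L(\pi)^\simeq\simeq|R_\bullet(\pi)|$, natural in $\pi$. If $\pi$ is flasque, this space is naturally equivalent to $\Omega^\infty K(\cB)$.
\end{thm}

The case $\pi=\pi_\cC$ is Theorem A for $n=1$. To prove the theorem, we extend simplices of $R_\bullet(\pi)$ to the right by dense orders. The first lemma describes such extensions, and the second shows that they form a contractible space.

\begin{lem}\label{lem:ext}
For each $y\in R_n(\pi)$ there are $B\in\cB$ and $e\in\cE_B$ such that, naturally in $L$, the fiber of $R_{[n]\star L}(\pi)\to R_n(\pi)$ over $y$ is $\Map(L,(\cE_B)_{e/})$. The functor $L\to\cB$ belonging to a point of the fiber is its composite with the functor $\gamma$ of Definition~\ref{def:E}.
\end{lem}

\begin{proof}
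Let $Q$ be a linear order with least element $0$. By means of the fiber sequence $\gamma\to\gamma/\gamma(0)\to\const\Sigma\gamma(0)$, a functor $\gamma\colon Q\to\cB$ amounts to an object $B$, a functor $G'$ with $G'(0)\simeq0$, and a map $G'\to\const B$. So a point of $R_Q(\pi)$ amounts to an object $B$ and a functor $Q\to\cE_B$ taking $0$ to an initial object. This description is natural for maps preserving the least element. If $y$ corresponds to $e_0\to\dots\to e_n$ in $\cE_B$, its extensions to $[n]\star L$ are the functors $L\to(\cE_B)_{e_n/}$.
\end{proof}

\begin{lem}\label{lem:contr}
Put $\cE=(\cE_B)_{e/}$. Let $\cG$ be the category of pairs $(L,x)$, where $L\in\Den$ and $x\colon L\to\cE$ is a chain, with morphisms the strictly increasing maps over $\cE$. Then $\cG$ is weakly contractible.
\end{lem}

\begin{proof}
Although $\cE$ is filtered, an infinite chain need not have a cocone, so we first arrange to truncate chains. Let $\cG^+\to\cG$ be the cocartesian fibration classified by $(L,x)\mapsto L\setminus\{0\}$. Its objects are triples $(L,x,\ell)$ with $\ell>0$, and a morphism is a morphism $g$ of $\cG$ with $g(\ell)\leq\ell'$. The fibers are weakly contractible, so $\cG^+\to\cG$ is a weak homotopy equivalence.

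Evaluation at $\ell$ is a functor $\cG^+\to\cE$. For $v\in\cE$, put $\cG^+_v=\cG^+\times_\cE\cE_{/v}$. Since $\cE$ is filtered, every map from a finite simplicial set to $\cG^+$ lifts to some $\cG^+_v$. It therefore suffices to show that each functor $\cG^+_v\to\cG$ is homotopic to a constant one.

By Lemma~\ref{lem:chains} there is a chain $z\colon M\to\cE$ with $z(0)=v$. For an object of $\cG^+_v$, the maps $x(s)\to x(\ell)\to v$ form a cocone on the restriction of $x$ to $L_{<\ell}$. Gluing this cocone to $z$ gives a functor
\[ x*z\colon L_{<\ell}\star M=(L_{<\ell}\star[0])\sqcup_{[0]}M\longrightarrow\cE, \]
naturally in the object of $\cG^+_v$. It is a chain because $x(s)\to x(\ell)$ is small for $s<\ell$. Both $L_{<\ell}$ and $L_{<\ell}\star M$ belong to $\Den$. The natural maps
\[ (L,x)\longleftarrow(L_{<\ell},x)\longrightarrow(L_{<\ell}\star M,x*z)\longleftarrow(M,z) \]
give the required homotopy.
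\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Define a presheaf on $\Delta\times\Den$ by
\[ W(n,L)=R_{[n]\star L}(\pi)\times_{R_L(\pi)}R_L^{\mathrm{null}}. \]
For fixed $L$, Remark~\ref{rmk:extra} and \eqref{eq:Rnull} give $|W(\bullet,L)|\simeq\cD_L(\pi)^\simeq$. For fixed $n$, Lemma~\ref{lem:ext} identifies each fiber of $\colim_LW(n,L)\to R_n(\pi)$ with the classifying space of a category $\cG$ as in Lemma~\ref{lem:contr}. This map is therefore an equivalence. Computing the colimit of $W$ in the two orders proves the first assertion.

If $\pi$ is flasque, then $|\sdot\cA|$ is contractible, and Theorem~\ref{thm:fiber} gives $|R_\bullet(\pi)|\simeq\Omega|\sdot\cB|\simeq\Omega^\infty K(\cB)$.
\end{proof}

\section{The $\sdot$-construction for dualizable categories}\label{sec:dual}

\subsection{Localizing invariants of tame diagrams}

We abbreviate $\cT=\cT(\pi)$, $\cD=\cD_M(\pi)$, and $\cP=\cT\times_\cD\cT$. We also fix the strictly increasing map $a\colon M\to\QQ\cap[0,1]$ given by $a(t)=t/(1+t)$.

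\begin{thm}\label{thm:inv}
If $\pi$ is flasque and $E$ is a localizing invariant, then there are natural equivalences
\[ E(\cD)\simeq E(\cB),\qquad E(\cT)\simeq0,\qquad E(\cP)\simeq\Omega E(\cB). \]
\end{thm}

We begin with an Eilenberg swindle, of the kind used in work on the $K$-theory of infinite products \cite{KW}.

\begin{lem}\label{lem:swindle}
The map $E(\Null_L\cB)\to E(\Fun(L,\cB))$ is an equivalence.
\end{lem}

\begin{proof}
Since $\ev\colon\Fun(L,\cB)\to\prod_L\cB$ has the section $\sky$, it suffices to find a left inverse of $E(\ev)$. Enumerate $L$ as $t_0=0,t_1,t_2,\dots$. For $G\colon L\to\cB$, let $G_k$ be the left Kan extension of its restriction to $\{t_0,\dots,t_k\}$, and put $G_{-1}=0$. There is a natural cofiber sequence
\[ \bigoplus_{k\geq0}G_k/G_{k-1}\longrightarrow\bigoplus_{k\geq0}G/G_{k-1}\longrightarrow\bigoplus_{k\geq0}G/G_k. \]
The sums exist in $\Fun(L,\cB)$, because at $t_j$ all summands with $k>j$ vanish. The middle term is the sum of $G$ and the right-hand term. By additivity, the left-hand functor induces the identity of $E(\Fun(L,\cB))$.

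Let $t_k^-$ and $t_k^+$ be the nearest elements of $\{t_0,\dots,t_{k-1}\}$ below and above $t_k$, with $t_k^+=\infty$ if there is none above. The diagram $G_k/G_{k-1}$ is constant on $[t_k,t_k^+)$ and zero elsewhere. Its value is $G(t_k)/G(t_k^-)$, which we read as $G(0)$ for $k=0$. So the left-hand functor factors through the functor $\mu\colon\Fun(L,\cB)\to\prod_L\cB$ that records these values. Define an endofunctor $\tau$ of $\prod_L\cB$ by $(\tau X)_{t_k}=X_{t_k^-}$ and $(\tau X)_0=0$. Additivity gives $E(\mu)\simeq(\id-E(\tau))\circ E(\ev)$. Hence the identity factors through $E(\ev)$.
\end{proof}

\begin{cor}\label{cor:shift}
We have $E(\Fun(L,\cB)/\Null_L\cB)\simeq0$, and there is an equivalence $E(\bS_L\cB/\Eph_L\cB)\simeq\Sigma E(\cB)$, natural in $L$ and $\cB$.
\end{cor}

\begin{proof}
The first claim restates Lemma~\ref{lem:swindle}. By that lemma and Lemma~\ref{lem:germs}(b), $E(\bS_L\cB/\Eph_L\cB)$ is the cofiber of $E(\delta)\colon E(\Fun(L,\cB))\to E(\bS_L\cB)$. Now apply \eqref{eq:const}.
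\end{proof}

We need two further facts about homological epimorphisms, which are proved in the appendix. Call a poset a \emph{forest} if the elements below any given element are linearly ordered. Part (a) is in the spirit of the exactness theorems of \cite{Ef2}.

\begin{lem}\label{lem:epi}
\leavevmode
\begin{enumerate}
\item[(a)] If $J$ is a countable forest, then $\Fun(J,\cA)\to\Fun(J,\cB)$ is a homological epimorphism.
\item[(b)] Let $\cB'\subset\cB$ be a thick subcategory with preimage $\cA'\subset\cA$. Suppose that $\ker\pi\subset\Ind\cA'$ and that every object of $\cB'$ is a retract of an object of $\pi(\cA')$. Then $\cA'\to\cA\to\cB/\cB'$ is a short exact sequence.
\end{enumerate}
\end{lem}

Put
\[ \cF_0(\cA)=\bS_M(\cA),\quad\cF_1(\cA)=\Fun(M,\cA),\quad\cF_2(\cA)=\cF_1(\cA)\times_{\cF_0(\cA)}\cF_1(\cA). \]
Inside $\cF_r(\cB)$ we have the thick subcategories $\cN_0=\Eph_M\cB$, $\cN_1=\Null_M\cB$, and $\cN_2=\cN_1\times_{\cN_0}\cN_1$. Their preimages in $\cF_r(\cA)$ are $\cT_0=\cD$, $\cT_1=\cT$, and $\cT_2=\cP$. By Lemma~\ref{lem:germs}(b), both $\delta\colon\cN_1\to\cN_0$ and the diagonal $\Delta\colon\cN_1\to\cN_2$ are equivalences.

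\begin{prop}\label{prop:ses}
For $r=0,1,2$, the sequence $\cT_r\to\cF_r(\cA)\to\cF_r(\cB)/\cN_r$ is short exact.
\end{prop}

\begin{proof}
A functor $G$ on $M$ amounts to the diagram $G/G(0)$ on $M\setminus\{0\}$ together with a cocone, whose vertex is $\Sigma G(0)$. Hence $\cF_r=\Fun(J_r,-)$, where the forest $J_r$ is obtained from $M\setminus\{0\}$ by adjoining $r$ incomparable upper bounds. So $\cF_r(\pi)$ is a homological epimorphism by Lemma~\ref{lem:epi}(a), and we check the hypotheses of Lemma~\ref{lem:epi}(b).

Every object of $\cB$ is a retract of some $\pi A$, by Lemma~\ref{lem:chains}(a) applied to the initial objects of the categories $\cE_B$. So every object of $\cN_1$ is a retract of $\pi\sky(A_t)$ for some family $(A_t)$, and $\sky(A_t)$ lies in $\cT$. Applying $\delta$ and $\Delta$ gives the same statement for $r=0$ and $r=2$. It remains to show that every $X\in\ker\cF_r(\pi)$ lies in $\Ind\cT_r$.

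Let $r=1$. A map $G\to X$ from an object of $\cF_1(\cA)$ factors through a morphism $G\to G'$ in $\cI(\cF_1(\pi))$. By Lemma~\ref{lem:chains}(b), this morphism extends to a chain $(G_u)_{u\in\QQ\cap[0,1]}$. The diagonal $H(t)=G_{a(t)}(t)$ is a tame system through which $G\to G'$ factors. Hence $X\in\Ind\cT$.

Let $r=0$. Then $\iota X\in\Ind\cT$ by the previous case, so $X\simeq\delta\iota X$ lies in $\Ind\cD$.

Let $r=2$. There is a natural cofiber sequence
\[ (\const G(0),\const G'(0))\longrightarrow(G,G')\longrightarrow\Delta\iota\delta G \]
in $\cF_2(\cA)$, compatible with $\pi$. When it is applied to $X$, the last term lies in $\Delta(\Ind\cT)\subset\Ind\cP$ by the case $r=1$. By symmetry, it suffices to show that $(\const Y,0)\in\Ind\cP$ for $Y\in\ker\pi$. A map to this object from $\cF_2(\cA)$ factors through $(\const A_0,0)\to(\const A_1,0)$ for some chain $(A_u)$ in $\cA$. Put $H(t)=A_{a(t)}$. Since $\delta$ vanishes on constant diagrams, the maps $\const A_0\to H\to\const A_1$ give a factorization through $\Delta H\in\cP$.
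\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The categories $\cF_r(\cA)$ have countable coproducts, so $E(\cT_r)\simeq\Omega E(\cF_r(\cB)/\cN_r)$. For $r=0,1$, apply Corollary~\ref{cor:shift}.

For $r=2$, the second projection $\cF_2(\cB)\to\cF_1(\cB)$ has the fully faithful right adjoint $G\mapsto(\iota\delta G,G)$. Its kernel is $\cB$, and $\Delta$ is a section. So the cofiber of $E(\Delta)$ is $E(\cB)$. By Lemma~\ref{lem:swindle}, this cofiber is $E(\cF_2(\cB)/\cN_2)$.
\end{proof}

\begin{rmk}\label{rmk:natural}
Comparing the sequences for $r=1$ and $r=0$ by means of \eqref{eq:const} gives
\[ \fib(E(\cT)\to E(\cD))\simeq\fib(E(\cA)\to E(\cB)), \]
naturally in $\pi$ and without assuming that $\pi$ is flasque. For $\cB=0$ this equivalence is induced by $\const\colon\cA\to\cT$.
\end{rmk}

\subsection{Comparing $\sdot$-constructions for dualizable categories}

\begin{defn}
The \emph{continuous $\sdot$-construction} of a dualizable category is
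\[ \sdot^c(\cC)=R_\bullet\bigl(\delta\colon\cT(\cC)\to\cD_M(\cC)\bigr). \]
An $m$-simplex is a sequence $F_0\to\dots\to F_m$ of tame diagrams, together with a lift of the Waldhausen diagram of cofibers $F_j/F_i$ to $\cT(\cC)$.
\end{defn}

\begin{lem}\label{lem:gen}
The image of $\delta\colon\cT\to\cD$ generates $\cD$ as a thick subcategory.
\end{lem}

\begin{proof}
Let $F\in\cD$, and let $g\leq h$ be strictly increasing maps $M\to M$. Then $t\mapsto F(g(t),h(t))$ is a tame system, and its image under $\delta$ is the cofiber of $g^*F\to h^*F$. Put $b(t)=t+1$. The map $a^*F\to b^*F$ is null, since it factors through the restriction of $F$ along the constant map at $1$. So $b^*F$ is a retract of an object in the image. The cofiber of $F\to b^*F$ also lies in the image.
\end{proof}

\begin{proof}[Proof of Theorem B]
We saw in Section~\ref{sec:rel} that relative $\sdot$-constructions are $2$-Segal. By the main theorem of \cite{BOORS1}, $\sdot^c(\cC)$ is therefore the generalized $\sdot$-construction of the augmented stable double Segal space $(q,r)\mapsto S^c_{q+1+r}(\cC)$, whose augmentation is $\cD_M(\cC)^\simeq$.

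Take $\pi=\pi_\cC$. By Lemma~\ref{lem:gen} and Theorem~\ref{thm:fiber}, $|\sdot^c(\cC)|$ is the fiber of $|\sdot\cT|\to|\sdot\cD|$. We have $K(\cT)\simeq0$ by Theorem~\ref{thm:inv}, so Remark~\ref{rmk:natural} gives
\[ |\sdot^c(\cC)|\simeq\Omega^\infty K(\cD)\simeq\Omega^\infty\Sigma K^{\cont}(\cC). \]

The kernel of $\cT\to\cD$ consists of the constant systems whose identity morphism is compact, so it is $\cC^\omega$. Thus the simplices with zero vertices form $R_\bullet(\cC^\omega\to0)=\sdot(\cC^\omega)$. By naturality in Theorem~\ref{thm:fiber}, their inclusion induces the map $K(\cC^\omega)\to\fib(K(\cT)\to K(\cD))$ given by constant systems. This is the canonical map to $K^{\cont}(\cC)$, by Remark~\ref{rmk:natural} applied to the map from $\cC^\omega\to0$ to $\pi_\cC$.
\end{proof}

\section{The iterated $\sdot$-construction}\label{sec:iter}

For a homological epimorphism $\pi$ and $L\in\Den$, consider the composite
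\[ \pi_L\colon\bS_L(\cA)\longrightarrow\bS_L(\cB)\longrightarrow\bS_L(\cB)/\Eph_L(\cB). \]
It is a homological epimorphism by Lemma~\ref{lem:epi}(a), it is flasque if $\pi$ is, and it is functorial in $\pi$ and in $L\in\Den^{\op}$. To iterate our results we must describe its ideal.

For an ideal $\cK$ of morphisms of $\cA$, let $\cK^k$ be the class of composites of $k$ of its members. Two ideals are \emph{commensurable} if each contains a power of the other. Let $\cK_L$ be the ideal of those $F\to F'$ in $\bS_L(\cA)$ for which $F(s,t)\to F'(s',t')$ lies in $\cK$ whenever $s<s'$ and $t<t'$. Thus $F$ is tame exactly when $\id_F\in\cI(\pi)_L$.

Since $L$ is dense, $(\cK_L)^k\subset(\cK^k)_L$. Hence if $\cK$ and $\cK'$ are commensurable, so are $\cK_L$ and $\cK'_L$, and these two ideals contain the same identity morphisms.

\begin{prop}\label{prop:ideal}
We have $(\cI(\pi)_L)^{16}\subset\cI(\pi_L)\subset\cI(\pi)_L$.
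\end{prop}

\begin{proof}
Call $F\to F'$ in $\bS_L(\cB)$ \emph{negligible} if $F(s,t)\to F'(s',t')$ is null whenever $s<s'$ and $t<t'$. A morphism that factors through an ephemeral diagram is negligible, which gives the second inclusion. For the first, we show that a composite of sixteen negligible morphisms factors through $\Eph_L(\cB)$.

For $t>0$, the object
\[ (F^\flat)^-(t)\simeq\Sigma^{-1}\colim_{s<t\leq u}F(s,u) \]
is a countable filtered colimit of compact objects, and it is zero for $t=0$. Negligible morphisms induce phantom maps between these objects. By Lemma~\ref{lem:ghost}, a composite $F\to F'$ of eight negligible morphisms induces a null map $(F^\flat)^-\to(F'^\flat)^-$. So $F^\flat\to F'^\flat$ factors through $F^\flat/(F^\flat)^-$, which is null by Lemma~\ref{lem:germs}(a).

For two such composites $F\to F'\to F''$ we obtain maps
\[ F^\flat\longrightarrow\nu\longrightarrow F'^\flat\longrightarrow\nu'\longrightarrow F''^\flat, \]
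where $\nu$ and $\nu'$ are null diagrams in $\Ind\cB$. For each $t$ choose $u>t$. The map $\delta\nu(t,u)\to\Sigma\nu(t)$ has a section, and $\delta\nu\to\delta\nu'$ factors through $\delta F'^\flat\simeq F'$. Hence $\nu(t)\to\nu'(t)$ factors through $X_t=\Sigma^{-1}F'(t,u)\in\cB$. By Lemma~\ref{lem:germs}(a), the map $\nu\to\nu'$ factors through $\sky X$. Applying $\delta$, we see that $F\to F''$ factors through $\delta\sky X\in\Eph_L(\cB)$.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
Put $\pi_0=\pi_\cC$ and $\pi_k=(\pi_{k-1})_{L_k}$, and let $\cB_k$ be the target of $\pi_k$. Each $\pi_k$ is a flasque homological epimorphism with source $\bS_{L_k}\cdots\bS_{L_1}(\cC^{\omega_1})$.

Let $\cK$ be the ideal of compact morphisms. By Proposition~\ref{prop:ideal} and induction, $\cI(\pi_k)$ is commensurable with $\cK_{L_1\cdots L_k}=(\cK_{L_1\cdots L_{k-1}})_{L_k}$. An $n$-fold Waldhausen diagram is tame exactly when its identity lies in $\cK_{L_1\cdots L_n}$. Therefore
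\[ \cD_{L_1,\dots,L_n}(\cC)=\cD_{L_n}(\pi_{n-1}). \]
By Corollary~\ref{cor:shift} and Theorem~\ref{thm:efimov},
\[ E(\cB_{n-1})\simeq\Sigma^{n-1}E(\Calk(\cC))\simeq\Sigma^nE^{\cont}(\cC), \]
naturally in $\cC$ and in $L_1,\dots,L_{n-1}$.

Theorem C now follows from Theorem~\ref{thm:inv}, applied to $\pi_{n-1}$ with all $L_i=M$ for $\cD^n(\cC)$, and to $\pi_0$ for $\cP(\cC)$.

For Theorem A, first take the colimit over $L_n$. By Theorem~\ref{thm:dense}, the result is the constant functor of $L_1,\dots,L_{n-1}$ with value $\Omega^\infty\Sigma^nK^{\cont}(\cC)$. The natural maps $L\to M\star L\leftarrow M$ show that $\Den$ is weakly contractible, so the remaining colimits do not change this space.
\end{proof}

\appendix
\section{Some results on homological epimorphisms}

A map in $\Ind\cB$ is \emph{phantom} if its composite with every map from a compact object is null. The first lemma is a form of the standard ghost lemma.

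\begin{lem}\label{lem:ghost}
\leavevmode
\begin{enumerate}
\item[(a)] If $X\in\Ind\cB$ is a countable filtered colimit of compact objects, then every composite $X\to Y\to Z$ of two phantom maps is null.
\item[(b)] If $J$ is a countable forest, then every composite of four pointwise null maps in $\Fun(J,\Ind\cB)$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
Say that an ideal \emph{kills} $X$ if every map out of $X$ becomes null on composing with any member of the ideal. If $X'\to X\to X''$ is a cofiber sequence, $\cK^i$ kills $X'$, and $\cK^j$ kills $X''$, then $\cK^{i+j}$ kills $X$.

For (a), write $X$ as a sequential colimit of compact objects $X_k$ and use the cofiber sequence $\bigoplus X_k\to X\to\Sigma\bigoplus X_k$.

For (b), call a diagram \emph{free} if it is a coproduct of left Kan extensions from single elements. The ideal $\cK$ of pointwise null maps kills free diagrams. Exhaust $J$ by finite subsets $J_k$, and let $G_k$ be the left Kan extension of the restriction of $G$ to $J_k$. A finite forest is the free category on its Hasse diagram, so $G_k$ is the cofiber of a map of free diagrams. Hence $\cK^2$ kills $\bigoplus G_k$, and $\cK^4$ kills $G\simeq\colim G_k$.
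\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
(a) The colimit of $\cE_B\to\Ind\cA$ is $\pi^RB$, so the colimit of $\gamma$ in $\Ind\cB$ is the fiber of the counit $\pi\pi^RB\to B$. Since $\pi$ and $\pi^R$ preserve colimits, $\pi$ is a homological epimorphism exactly when this fiber vanishes for all $B\in\cB$. A filtered colimit of compact objects vanishes exactly when each term is the source of a null transition map.

(b) We first show that a small morphism $g\colon e=(A,u)\to e'=(A',u')$ is a composite of two small morphisms. The square
\[ \begin{array}{ccc}\gamma(e)&\longrightarrow&\pi A\\ \downarrow&&\downarrow\\ \gamma(e')&\longrightarrow&\pi A'\end{array} \]
is a pushout. A null-homotopy of its left side therefore gives a retraction $r\colon\pi A'\to\gamma(e')$ with $r\circ\pi g\simeq0$. Let $N$ be the fiber of the adjoint map $A'\to\pi^R\gamma(e')$. Then $g$ lifts to $A\to N$, and $u'$ restricts to an equivalence $\pi N\simeq B$.

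Write $N$ as a filtered colimit of objects $A_i\in\cA$ under $A$. We obtain factorizations $e\to e_i\to e'$ with $\colim\gamma(e_i)\simeq0$. Each $e_i\to e'$ is small, because its image under $\gamma$ factors through this colimit. Since $\gamma(e)$ is compact, $e\to e_i$ is small for some $i$.

Now enumerate $\QQ\cap[0,1]$, beginning with $0$ and $1$. Extend the chain to each new element by factoring the small morphism between its two neighbors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epi}]
(a) We verify the criterion of Lemma~\ref{lem:chains}(a). Let $B\colon J\to\cB$ and $A\colon J\to\cA$ be given, with a map $\pi A\to B$, or equivalently a map $A\to Y=\pi^R\circ B$ of functors to $\Ind\cA$. For an object $X$ over $Y(t)$, put $\gamma(X)=\fib(\pi X\to B(t))$. By Lemma~\ref{lem:ghost}(b), it suffices to find a factorization $A\to A'\to Y$ such that $A'$ takes values in $\cA$ and every map $\gamma(A(t))\to\gamma(A'(t))$ is null, since we can then repeat the construction four times.

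Enumerate $J$, and extend the given functor from $J\times\{0,2\}$ to $J\times[2]$ one element $(t,1)$ at a time. Among the elements already treated, let $s$ be the greatest one below $t$, and let $u_1,\dots,u_m$ be the minimal ones above $t$. As $J$ is a forest, no two of the $u_i$ have a common upper bound. Extending to $(t,1)$ means factoring the map from the colimit of the diagram below $(t,1)$ to the limit of the diagram above it. This map is
\[ X_-=A(t)\sqcup_{A(s)}A'(s)\longrightarrow X_+=Y(t)\times_{\prod_iY(u_i)}\prod_iA'(u_i), \]
where $X_-=A(t)$ if $s$ does not exist.

Since $\pi Y\simeq B$, we have $\gamma(X_+)\simeq\prod_i\gamma(A'(u_i))$. The $i$-th component of $\gamma(A(t))\to\gamma(X_+)$ factors through $\gamma(A(u_i))\to\gamma(A'(u_i))$, so the map is null by induction. Write $X_+$ as a filtered colimit of objects of $\cA$ under $X_-\in\cA$. As $\gamma(A(t))$ is compact, the map is already null at some stage, which we take as $A'(t)$.

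(b) The composite $\cA\to\cB/\cB'$ is a homological epimorphism, so we need only show that its kernel is $\Ind\cA'$. Let $X\in\Ind\cA$ satisfy $\pi X\in\Ind\cB'$. After dividing by the coreflection of $X$ into $\Ind\cA'$, we may assume that $X$ is right orthogonal to $\Ind\cA'$, and we must show that $X\simeq0$.

Since $\ker\pi\subset\Ind\cA'$, we have $X\simeq\pi^R\pi X$. Thus $\hom(\pi A,\pi X)\simeq\hom(A,X)\simeq0$ for all $A\in\cA'$. By the hypothesis on retracts, $\pi X$ is right orthogonal to $\cB'$. As it lies in $\Ind\cB'$, it vanishes, and so does $X$.
\end{proof}

\end{document}
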